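\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title{Optimal Towers of Curves over $\F_{p^2}$\\ with $2$-Torsion Limit Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torsion limit $J_r(q,a)$ measures how little $r$-torsion the class groups of curves over $\F_q$ can have when the ratio of rational points to genus tends to at least $a$. It enters the parameters of arithmetic secret sharing schemes and of multiplication algorithms, and Cascudo, Cramer and Xing posed its determination as an open problem. For odd $q$ and curves attaining the Drinfeld--Vl\u{a}du\c{t} bound, the only known estimate for $r=2$ has been Weil's, which allows the $2$-rank to be twice the genus. In this paper, we prove that $J_2(p^2,p-1)=0$ for \emph{every odd prime $p$}. More precisely, we give an optimal tower of modular curves over $\F_{p^2}$ in which the class group of the curve of genus $g$ has $2$-rank $O(g^{2/3})$. The proof realizes a Hecke operator on the whole tower as one nonzero element of a completed group algebra without zero divisors. As an application, we establish the Shparlinski--Tsfasman--Vl\u{a}du\c{t} bound for symmetric multiplication over $\F_{25}$, the last field of odd square order for which it was unproved.
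\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{W}{e} first recall two asymptotic invariants of curves over the finite field $\F_q$. A \emph{curve} is smooth, projective and geometrically irreducible unless stated otherwise. For a curve $X/\F_q$ of genus $g(X)$, let $\Cl(X/\F_q)$ be its group of divisor classes of degree zero. This is the group of $\F_q$-rational points of the Jacobian $\Jac(X)$. For an abelian group $M$, we write $M[r]$ for the subgroup killed by $r$, and we call $\dim_{\F_2}M[2]$ the \emph{$2$-rank} of $M$.

Let $\mathcal{F}=(X_n)$ be a family of curves over $\F_q$ with $g(X_n)\to\infty$. Its \emph{Ihara limit}, when it exists, is
$$A(\mathcal{F})=\lim_{n\to\infty}\frac{\#X_n(\F_q)}{g(X_n)},$$
and $A(q)$ denotes the largest such limit. The Drinfeld--Vl\u{a}du\c{t} bound \cite{VD} says that $A(q)\le\sqrt q-1$, and equality holds when $q$ is a square \cite{Ihara,TVZ}. A family with $A(\mathcal{F})=\sqrt q-1$ is called \emph{optimal}. For an integer $r\ge2$, the \emph{$r$-torsion limit} of $\mathcal{F}$ is
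$$J_r(\mathcal{F})=\liminf_{n\to\infty}\frac{\log_q\#\Cl(X_n/\F_q)[r]}{g(X_n)}.$$
For $a\le A(q)$, the infimum of $J_r(\mathcal{F})$ over all families with $A(\mathcal{F})\ge a$ is denoted by $J_r(q,a)$.

Torsion limits were introduced by Cascudo, Cramer and Xing \cite{CCX11,CCX14} and, for the largest Ihara limit, independently by Randriambololona \cite{Ran10}. They arise whenever the coordinatewise square of an algebraic geometry code has to be controlled. One then needs a divisor $D$ for which a divisor of the form $2D+Y$ has no nonzero sections. The usual counting argument loses a factor equal to the size of the kernel of multiplication by $2$ on the class group. For this reason $r=2$ is the case of main interest in the applications.

The $2$-torsion was overlooked in the work of Shparlinski, Tsfasman and Vl\u{a}du\c{t} \cite{STV} on multiplication in finite fields, which left a gap in their main bound (see \cite{CCX14}). Randriambololona \cite{Ran12} later proved that bound when $A(q)>5$, by a choice of divisors that avoids torsion altogether. His method gives no information on the torsion limit itself.

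For a prime $r$, the known estimates are the following \cite[Theorem 2.3]{CCX14}.
\begin{itemize}
\item If $r\mid q-1$, then $J_r(q,A(q))\le 2/\log_r q$.
\item If $r\nmid q-1$, then $J_r(q,A(q))\le 1/\log_r q$.
\item If $q$ is a square and $r\mid q$, then
$$J_r(q,\sqrt q-1)\le\frac{1}{(\sqrt q+1)\log_r q}.$$
\end{itemize}
The first is Weil's bound $\#\Jac(X)[r]\le r^{2g}$, and the second also uses the Weil pairing. The third comes from the Deuring--Shafarevich formula, so it concerns only torsion of order equal to the characteristic. The determination of $J_r(q,a)$ is left as an open problem in \cite[Section 2.2]{CCX14}.

\subsection*{Motivation and objectives of this work}
When $q$ is odd and $r=2$, only the first estimate applies, and it holds for every family of curves. To our knowledge, no optimal family in odd characteristic was known to do better. Randriambololona \cite{Ran10,Ran16} proposed to look for one among modular curves, whose class numbers are determinants of Hecke operators, and asked whether these determinants can be odd.

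We bound the kernel of a Hecke operator modulo $2$ instead of its determinant. For every odd prime $p$, we obtain the following results.
\begin{itemize}
\item There is an optimal tower over $\F_{p^2}$ whose class groups have $2$-rank $O(g^{2/3})$. Hence $J_r(p^2,p-1)=0$ whenever $r$ is a power of $2$.
\item The estimate $O(g^{2/3})$ remains valid over each fixed extension of $\F_{p^2}$.
\item The bound of Shparlinski, Tsfasman and Vl\u{a}du\c{t} holds over $\F_{p^2}$. This is new for $p=5$.
\end{itemize}
Thus the problem of \cite{CCX14} is settled for $2$-power torsion over $\F_{p^2}$, at every Ihara limit. We do not settle it for odd $r$ or for general $q$.

We use modular curves of level $2^n$. Their homology is described by the modular symbols \cite{Manin} that join only two of the three classes of cusps of $\Gamma(2)$, a device that occurs in Merel's work \cite{Merel}. These symbols form a free module of rank one. A Hecke operator is therefore given on all levels by a single element of a completed group algebra. This algebra is a domain \cite{AB}, so it is enough to see that the element is not a constant. The passage from completed group algebras to finite levels is due to Harris \cite{Harris}, and was applied to the homology of towers in \cite{CE,BLLS}.

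A related result is the theorem of Nicolas and Serre \cite{NS} that the Hecke algebra of level-one modular forms modulo $2$ is a power series ring. It has recently been used to bound kernels of Hecke operators on such forms \cite{Lvalues}. Those results concern $q$-expansions rather than torsion points of Jacobians, and we do not use them.

\subsection*{Organization of the Paper}
Section \ref{sec:pre} collects the facts we need on modular curves, completed group algebras and effective divisors. In Section \ref{sec:main} we construct the tower and bound its $2$-torsion. Section \ref{sec:app} treats Riemann--Roch systems and multiplication in finite fields, and Section \ref{sec:end} concludes the paper.

\section{Preliminaries}\label{sec:pre}

Throughout, $p$ is an odd prime and $n\ge3$ is an integer. We write $\Z_2$ for the ring of $2$-adic integers and regard $\Z[1/p]$ as a subring of it.

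\subsection{Modular curves of $2$-power level}\label{sec:modular}
Consider pairs $(E,[\alpha])$, where $E$ is an elliptic curve and $[\alpha]$ is a basis $\alpha$ of $E[2^n]$, taken up to multiplication by a scalar in $(\Z/2^n\Z)^\times$. Let $\mathcal{X}_n$ be the compactified coarse moduli scheme of such pairs over $\Z[1/2]$.

The Weil pairing $w(\alpha)$ of the two basis vectors is a primitive $2^n$-th root of unity. Multiplying $\alpha$ by $a$ replaces it by $w(\alpha)^{a^2}$. The squares in $(\Z/2^n\Z)^\times$ are the classes congruent to $1$ modulo $8$. Hence the primitive eighth root of unity $w(\alpha)^{2^{n-3}}$ is an invariant of the pair.

The Hecke correspondence $T_p$ sends $(E,[\alpha])$ to the sum of the $p+1$ quotients of $E$ by subgroups of order $p$, each equipped with the image of $[\alpha]$. The following facts are classical.

\begin{theorem}[\cite{Deligne,DR,KM}]\label{thm:classical}
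With the notation above, the following hold.
\begin{enumerate}
\item The scheme $\mathcal{X}_n$ is smooth and proper over $\Z[1/2]$. Its geometric fibres have four components, distinguished by $w(\alpha)^{2^{n-3}}$, and these are defined over $\Z[1/2,\zeta_8]$.
\item (Eichler--Shimura relation) On $\mathrm{Pic}^0(\mathcal{X}_n\otimes\F_p)$ we have $T_p=F+V$, where $F$ is the Frobenius endomorphism and $FV=VF=p$.
\item Every supersingular elliptic curve over $\overline{\F}_p$ has a model over $\F_{p^2}$ whose Frobenius endomorphism is $-p$. The sum of $1/\#\Aut(E)$ over the isomorphism classes of these curves is $(p-1)/24$.
\end{enumerate}
\end{theorem}

No diamond operator occurs in the second statement, because scalars act trivially on $[\alpha]$.

\subsection{A completed group algebra}
Let $G$ be the group of all matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z_2)$ with
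$$a\equiv d\equiv1\pmod4,\qquad b\equiv c\equiv0\pmod2.$$
It is an open pro-$2$ subgroup of $\SL_2(\Z_2)$. The only element of order $2$ in $\SL_2(\Z_2)$ is $-I$, which is not in $G$. Hence $G$ is torsion free.

For $j\ge2$, let $K_j\subset G$ be the kernel of $\SL_2(\Z_2)\to\SL_2(\Z/2^j\Z)$. Let $H_n$ be the normal subgroup of $G$ consisting of the matrices that are scalar modulo $2^n$, so that $K_n\subset H_n\subset K_{n-1}$. Put
$$\Lambda_n=\F_2[G/H_n],\qquad \Lambda=\F_2[[G]]=\varprojlim\Lambda_n.$$
Then $\Lambda$ is a local ring with residue field $\F_2$. The natural map $\F_2[G]\to\Lambda$ is injective, since finitely many distinct elements of $G$ remain distinct modulo $H_n$ for large $n$.

\begin{theorem}[{\cite[Theorem C]{AB}}]\label{thm:domain}
If $P$ is a torsion free $2$-adic analytic pro-$2$ group, then $\F_2[[P]]$ has no zero divisors. In particular, $\Lambda$ is a domain.
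\end{theorem}

The group $K_2$ is uniform of dimension $3$, so the next theorem applies to it.

\begin{theorem}[{\cite[Chapter 7]{DDMS}}]\label{thm:graded}
Let $U$ be a uniform pro-$2$ group with a minimal set of topological generators $u_1,\dots,u_d$. Then $\F_2[[U]]$ is a left and right Noetherian domain. Its graded ring with respect to the powers of the maximal ideal is the polynomial ring $\F_2[x_1,\dots,x_d]$, where $x_i$ is the leading form of $u_i-1$.
\end{theorem}

The following lemma is a special case of the growth estimates of \cite{Harris,BLLS}. We include its short proof.

\begin{lemma}\label{lem:growth}
For every nonzero $\eta\in\Lambda$ there is a constant $C$ such that
$$\dim_{\F_2}\Lambda_n/\Lambda_n\eta\le C\,4^n\qquad\text{for all }n\ge3.$$
\end{lemma}
\begin{IEEEproof}
Put $\Omega=\F_2[[K_2]]$. Since $[G:K_2]=4$, the left $\Omega$-module $\Lambda$ is free on coset representatives $y_1,\dots,y_4$. By Theorem \ref{thm:domain}, right multiplication by $\eta$ is an injective endomorphism of this module. The Noetherian domain $\Omega$ has a division ring of fractions, over which this endomorphism becomes bijective. Hence $\Lambda/\Lambda\eta$ is a torsion $\Omega$-module, and there are nonzero $a_1,\dots,a_4\in\Omega$ with $a_jy_j\in\Lambda\eta$.

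Let $I_n$ be the kernel of $\Omega\to\F_2[K_2/K_n]$. Then $\Lambda_n/\Lambda_n\eta$ is a quotient of $\bigoplus_j\Omega/(I_n+\Omega a_j)$. Put $m=2^{n-2}$, and let $u_1,u_2,u_3$ generate $K_2$ topologically. The ideal $I_n$ contains $u_i^m-1=(u_i-1)^m$. By Theorem \ref{thm:graded}, the graded module of $\Omega/(I_n+\Omega a_j)$ is a quotient of
$$\F_2[x_1,x_2,x_3]/(x_1^m,x_2^m,x_3^m,b_j),$$
where $b_j\ne0$ is the leading form of $a_j$.

Fix a monomial order. The last ring is spanned by the monomials that have all exponents less than $m$ and are not divisible by the leading monomial of $b_j$. There are at most $m^2\deg b_j$ of them. Summing over $j$ proves the lemma.
\end{IEEEproof}

\subsection{Effective divisors}
For a curve $X/\F_q$, let $h=\#\Cl(X/\F_q)$, and let $A_i$ be the number of effective divisors of degree $i$. We write $\mathcal{L}(D)$ for the Riemann--Roch space of a divisor $D$, and $\ell(D)$ for its dimension.

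\begin{lemma}[\cite{NX}]\label{lem:effective}
If $X$ has genus $g\ge2$, then
$$A_i\le\frac{h\,q^{(i-g+1)/2}}{(\sqrt q-1)^2}\qquad\text{for }0\le i\le g-1.$$
\end{lemma}
\begin{IEEEproof}
Let $L(t)$ be the numerator of the zeta function of $X$. The Riemann--Roch theorem gives
$$\sum_{i=0}^{g-2}A_it^i+\sum_{i=0}^{g-1}q^{g-1-i}A_it^{2g-2-i}=\frac{L(t)-ht^g}{(1-t)(1-qt)}.$$
Put $t=q^{-1/2}$. The left side is at least $A_iq^{-i/2}$. Since $L(q^{-1/2})\ge0$ by Weil's theorem, the right side is at most $hq^{-(g-1)/2}/(\sqrt q-1)^2$.
\end{IEEEproof}

\section{An optimal tower with few $2$-torsion points}\label{sec:main}

In this section we define the tower and count its points. We then pass from Frobenius to a Hecke operator, and from the Hecke operator to an element of $\Lambda$.

\subsection{The tower}
Put
$$\Gamma=\SL_2(\Z)\cap G,\qquad \Gamma_n=\Gamma\cap H_n.$$
The map $\SL_2(\Z)\to\SL_2(\Z/2^n\Z)$ is onto, so $\Gamma/\Gamma_n=G/H_n$. The matrices in $\SL_2(\Z)$ that are scalar modulo $2^n$ form the group $\pm\Gamma_n$.

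Let $\mathbb{H}$ be the upper half plane and $\mathbb{H}^*=\mathbb{H}\cup\PP^1(\Q)$. To $z\in\mathbb{H}$ we attach the curve $\C/(\Z z+\Z)$ with the basis $(z/2^n,1/2^n)$. This identifies
$$S_n=\Gamma_n\backslash\mathbb{H}^*$$
with one component of $\mathcal{X}_n(\C)$. Since $8\mid p^2-1$, there is a ring homomorphism $\Z[1/2,\zeta_8]\to\F_{p^2}$. We fix one, and let $X_n/\F_{p^2}$ be the reduction of this component. The maps $\alpha\mapsto2\alpha$ preserve the invariant of Section \ref{sec:modular}, and so they define a tower
$$\cdots\to X_5\to X_4\to X_3$$
over $\F_{p^2}$. The next proposition is a standard computation of the kind made in \cite{Ihara,TVZ}.

\begin{proposition}\label{prop:optimal}
The curve $X_n$ has genus
$$g_n=2^{3n-6}-3\cdot2^{2n-5}+1.$$
It has $(p-1)2^{3n-6}$ supersingular points, and all of them are $\F_{p^2}$-rational. Consequently, the tower $(X_n)$ is optimal over $\F_{p^2}$.
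\end{proposition}
\begin{IEEEproof}
There are four scalar matrices in $\SL_2(\Z/2^n\Z)$. Hence the degree of $S_n$ over the $j$-line is
$$d_n=\tfrac14\#\SL_2(\Z/2^n\Z)=3\cdot2^{3n-4}.$$
The group $\Gamma_n$ has no elliptic elements, and all its cusps have width $2^n$. Therefore $2g_n-2=d_n/6-d_n/2^n$, which gives the genus.

Let $E$ be supersingular. On the model in Theorem \ref{thm:classical}, Frobenius acts on $E[2^n]$ as the scalar $-p$. It thus fixes every class $[\alpha]$, and all points of $X_n$ above $E$ are rational. These points are the orbits of $\Aut(E)/\{\pm1\}$ on the $d_n$ classes $[\alpha]$ with the prescribed invariant.

This action is free. Indeed, suppose that an automorphism $u\ne\pm1$ acts on $E[2^n]$ as an integer $a$. Then $(u-a)/2^n$ is an endomorphism of $E$, and hence an algebraic integer in $\Q(u)$. This is impossible, since $\Z[u]$ is the full ring of integers of the quadratic field $\Q(u)$. The number of supersingular points is therefore
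$$\sum_E\frac{2d_n}{\#\Aut(E)}=\frac{(p-1)d_n}{12}=(p-1)2^{3n-6}.$$
Together with the Drinfeld--Vl\u{a}du\c{t} bound, this shows that the Ihara limit is $p-1$.
\end{IEEEproof}

The first levels are listed in Table \ref{tab:tower}.

\begin{table}[h]
\centering
\caption{The first curves of the tower over $\F_{p^2}$}
\label{tab:tower}
\begin{tabular}{cccc}
\toprule
$n$ & Degree $d_n$ & Genus $g_n$ & Supersingular points\\
\midrule
3 & 96 & 3 & $8(p-1)$\\
4 & 768 & 41 & $64(p-1)$\\
5 & 6144 & 417 & $512(p-1)$\\
6 & 49152 & 3713 & $4096(p-1)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{From Frobenius to a Hecke operator}
Let $R$ be the correspondence that sends $(E,[\alpha])$ to the sum of its $p^2+p$ quotients by cyclic subgroups of order $p^2$. A composite of two $p$-isogenies has either a cyclic kernel or the kernel $E[p]$. The latter occurs $p+1$ times, and $[p\alpha]=[\alpha]$. Hence
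\begin{equation}\label{eq:R}
T_p^2=R+(p+1).
\end{equation}
An isogeny of degree $p^2$ raises the Weil pairing to the power $p^2\equiv1\pmod8$. Thus $R$ preserves each component of $\mathcal{X}_n$, and acts on $H_1(S_n,\F_2)$.

For $f\ge1$, let $D_f\in\F_2[x]$ be the Dickson polynomial defined by $D_f(y+y^{-1})=y^f+y^{-f}$. It is monic of degree $f$, and $D_1=x$.

\begin{lemma}\label{lem:frobenius}
The $2$-rank of $\Cl(X_n/\F_{p^{2f}})$ is at most the dimension of the kernel of $D_f(R)$ on $H_1(S_n,\F_2)$.
\end{lemma}
\begin{IEEEproof}
Let $W$ be the group of $2$-torsion points of $\Jac(X_n)$ over $\overline{\F}_p$. The Jacobian has good reduction at the odd prime $p$. Reduction therefore gives an isomorphism $H_1(S_n,\F_2)\cong W$ that commutes with $R$.

The endomorphism $\varphi=F^2$ preserves the factor $\Jac(X_n)$ of $\mathrm{Pic}^0(\mathcal{X}_n\otimes\overline{\F}_p)$, and acts on it as the Frobenius endomorphism over $\F_{p^2}$. By (\ref{eq:R}) and Theorem \ref{thm:classical},
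$$R=\varphi+V^2+(p-1),\qquad \varphi V^2=p^2.$$
Since $p$ is odd, $R=\varphi+\varphi^{-1}$ on $W$. If $v\in W$ is rational over $\F_{p^{2f}}$, then $\varphi^fv=v$. Hence $D_f(R)v=\varphi^fv+\varphi^{-f}v=2v=0$.
\end{IEEEproof}

We next describe $R$ by matrices. Let
\begin{align*}
\Delta&=\SL_2(\Z[1/p])\cap G,\\
\Sigma&=\{\delta\in\Delta:\ p\delta\in M_2(\Z),\ \delta\notin M_2(\Z)\}.
\end{align*}
The set $\Sigma$ is stable under left and right multiplication by $\Gamma$, and it is disjoint from $\Gamma$. The primitive integer matrices of determinant $p^2$ form $p^2+p$ orbits under left multiplication by $\SL_2(\Z)$. After division by $p$, each orbit meets $G$ in exactly one $\Gamma$-orbit, because $\SL_2(\Z)$ is dense in $\SL_2(\Z_2)$. So we can fix, independently of $n$, a decomposition
$$\Sigma=\Gamma\delta_1\sqcup\dots\sqcup\Gamma\delta_{p^2+p}.$$
Put $\Sigma_n=\Sigma\cap H_n$. Each $\Gamma\delta_i$ meets $\Sigma_n$ in exactly one $\Gamma_n$-orbit, since $\Gamma/\Gamma_n=G/H_n$.

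The elliptic curves attached to the points $\delta_iz$ are the cyclic quotients of degree $p^2$ of the curve attached to $z$. For $\delta\in\Sigma$, the corresponding isogeny carries the basis at $z$ to a scalar multiple of the basis at $\delta z$ exactly when $\delta$ is scalar modulo $2^n$. Therefore $R$ is given on $S_n$ by
\begin{equation}\label{eq:Rz}
R(z)=\sum_{\delta\in\Gamma_n\backslash\Sigma_n}\delta z.
\end{equation}

\subsection{The Hecke operator as an element of $\Lambda$}
Let $\mathcal{C}\subset\PP^1(\Q)$ be the set of points that reduce to $0$ or $\infty$ in $\PP^1(\F_2)$. Every element of $\Delta$ is the identity modulo $2$, so $\Delta$ preserves $\mathcal{C}$. Let $\mathcal{M}$ be the $\F_2$-vector space of finite formal sums of an even number of points of $\mathcal{C}$. It is a left $\F_2[\Delta]$-module. Put
$$e=(0)+(\infty)\in\mathcal{M}.$$

\begin{lemma}\label{lem:free}
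As an $\F_2[\Gamma]$-module, $\mathcal{M}$ is free of rank one with basis $e$.
\end{lemma}
\begin{IEEEproof}
By Sanov's theorem \cite{Sanov}, $\Gamma$ is freely generated by
$$U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
The stabilizers of $\infty$ and $0$ in $\Gamma$ are $\langle U\rangle$ and $\langle L\rangle$, respectively. We have $\Gamma(2)=\pm\Gamma$, and the three orbits of $\Gamma(2)$ on $\PP^1(\Q)$ are the fibres of reduction modulo $2$. Hence
$$\mathcal{C}=\Gamma\infty\sqcup\Gamma0=\Gamma/\langle U\rangle\sqcup\Gamma/\langle L\rangle.$$
Form the graph on $\mathcal{C}$ that has one edge joining $\gamma0$ to $\gamma\infty$ for each $\gamma\in\Gamma$. This is the Bass--Serre tree of the free product $\langle U\rangle*\langle L\rangle$ \cite{Serre}. In a tree, the boundaries of the edges form a basis of the space of even sums of vertices. Thus the elements $\gamma e$ form a basis of $\mathcal{M}$.
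\end{IEEEproof}

By Lemma \ref{lem:free}, there are unique $\theta_i\in\F_2[\Gamma]$ with $\delta_ie=\theta_ie$. We define
\begin{equation}\label{eq:tau}
\tau=\sum_{i=1}^{p^2+p}\delta_i^{-1}\theta_i\in\F_2[\Delta]\subset\Lambda.
\end{equation}
Note that $\tau$ does not depend on $n$.

\begin{example}
Let $p=3$ and $\delta=\left(\begin{smallmatrix}1&2/3\\0&1\end{smallmatrix}\right)\in\Sigma$. Then $\delta e=(2/3)+(\infty)$. The path between these two points in the tree is $\infty,\,0,\,1/2,\,2/3$, and its edges have boundaries $e$, $Le$ and $LU^{-1}e$. So the coset $\Gamma\delta$ contributes $\delta^{-1}(1+L+LU^{-1})$ to $\tau$.
\end{example}

The following proposition shows that $\tau$ controls $R$ on every level.

\begin{proposition}\label{prop:compare}
For every polynomial $P\in\F_2[x]$, the kernel of $P(R)$ on $H_1(S_n,\F_2)$ has dimension at most $\dim_{\F_2}\Lambda_n/\Lambda_nP(\tau)$.
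\end{proposition}
\begin{IEEEproof}
Let $\mathcal{M}_n$ be the space of $\Gamma_n$-coinvariants of $\mathcal{M}$. By Lemma \ref{lem:free}, the rule $\gamma e\mapsto\gamma H_n$ identifies $\mathcal{M}_n$ with $\Lambda_n$. Define
$$R_n:\mathcal{M}_n\to\mathcal{M}_n,\qquad R_n(x)=\sum_{\delta\in\Gamma_n\backslash\Sigma_n}\delta x.$$
This is well defined because $\Sigma_n$ is stable under $\Gamma_n$ on both sides. Conjugation by $\Gamma$ preserves $\Gamma_n$ and $\Sigma_n$, so $R_n$ commutes with the left action of $\Gamma$.

Choose $\gamma_i\in\Gamma$ with $\gamma_i\delta_i\in H_n$. The elements $\gamma_i\delta_i$ represent $\Gamma_n\backslash\Sigma_n$, and $\gamma_i$ has the same image as $\delta_i^{-1}$ in $G/H_n$. Hence $R_n(e)=\sum_i\gamma_i\theta_ie$ corresponds to the image of $\tau$ in $\Lambda_n$. It follows that $R_n$ is right multiplication by $\tau$ on $\Lambda_n$.

Let $\mathcal{C}_n$ be the finite image of $\mathcal{C}$ in $S_n$, and put
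$$B_n=H_1(S_n,\mathcal{C}_n;\F_2).$$
For $a,b\in\mathcal{C}$, let $\{a,b\}\in B_n$ be the class of the image of a path from $a$ to $b$ through $\mathbb{H}$. These modular symbols satisfy $\{a,b\}+\{b,c\}=\{a,c\}$ and are invariant under $\Gamma_n$. So $(a)+(b)\mapsto\{a,b\}$ defines a linear map $\pi:\mathcal{M}_n\to B_n$.

The space $B_n$ is spanned by paths that have their endpoints in $\mathcal{C}_n$ and meet no cusp in between. Such paths lift to $\mathbb{H}^*$ with endpoints in $\mathcal{C}$, so $\pi$ is onto. By (\ref{eq:Rz}), the correspondence $R$ preserves $\mathcal{C}_n$ and acts on $B_n$ by
$$R\{a,b\}=\sum_{\delta\in\Gamma_n\backslash\Sigma_n}\{\delta a,\delta b\}.$$
Thus $\pi R_n=R\pi$, and the cokernel of $P(R)$ on $B_n$ is a quotient of $\Lambda_n/\Lambda_nP(\tau)$.

Since $B_n$ is finite dimensional, the kernel and the cokernel of $P(R)$ on $B_n$ have the same dimension. Finally, the natural map $H_1(S_n,\F_2)\to B_n$ commutes with $R$, and it is injective because $\mathcal{C}_n$ is finite. The proposition follows.
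\end{IEEEproof}

It remains to show that no cancellation occurs in (\ref{eq:tau}).

\begin{proposition}\label{prop:nonzero}
For every nonzero $P\in\F_2[x]$, we have $P(\tau)\ne0$ in $\Lambda$.
\end{proposition}
\begin{IEEEproof}
Each $\theta_i$ is nonzero, because $\delta_ie=(\delta_i0)+(\delta_i\infty)$ is a sum of two distinct points. So $\delta_i^{-1}\theta_i$ has nonempty support contained in the coset $\delta_i^{-1}\Gamma$. These cosets are pairwise disjoint, and none of them contains the identity. Therefore $\tau\notin\{0,1\}$ in $\F_2[\Delta]$, and hence also in $\Lambda$.

Let $\tau_0$ be the one of $\tau$ and $\tau+1$ that lies in the maximal ideal of $\Lambda$. Then $\tau_0\ne0$. Expanding $P(\tau)$ in powers of $\tau_0$, we get $P(\tau)=\tau_0^{\,s}u$ for some $s\ge0$ and some unit $u$. This is nonzero by Theorem \ref{thm:domain}.
\end{IEEEproof}

\subsection{The torsion limit}
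We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. The tower $(X_n)_{n\ge3}$ is optimal over $\F_{p^2}$. For every $f\ge1$, there is a constant $C=C(p,f)$ such that
$$\dim_{\F_2}\Cl(X_n/\F_{p^{2f}})[2]\le C\,g_n^{2/3}\qquad\text{for all }n\ge3.$$
\end{theorem}
\begin{IEEEproof}
Optimality is Proposition \ref{prop:optimal}. By Lemma \ref{lem:frobenius} and Proposition \ref{prop:compare}, the $2$-rank is at most $\dim_{\F_2}\Lambda_n/\Lambda_n\eta$, where $\eta=D_f(\tau)$. The element $\eta$ is independent of $n$, and it is nonzero by Proposition \ref{prop:nonzero}. Lemma \ref{lem:growth} then bounds the $2$-rank by a constant multiple of $4^n$. Since $g_n\ge2^{3n-8}$, the theorem follows.
\end{IEEEproof}

\begin{corollary}\label{cor:limit}
Let $p$ be an odd prime, and let $r\ge2$ be a power of $2$. Then
$$J_r(p^2,a)=0\qquad\text{for all }a\le A(p^2)=p-1.$$
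More generally, $J_r(p^{2f},a)=0$ for all $f\ge1$ and $a\le p-1$.
\end{corollary}
\begin{IEEEproof}
Every finite abelian group $M$ satisfies $\#M[2^s]\le(\#M[2])^s$. By Theorem \ref{thm:main}, the $r$-torsion limit of $(X_n)$ over $\F_{p^{2f}}$ is therefore zero along every subsequence. Along a subsequence on which the Ihara limit over $\F_{p^{2f}}$ exists, that limit is at least $p-1$.
\end{IEEEproof}

The following example shows that the saving need not be visible at the bottom of the tower.

\begin{example}
Let $p=3$. The curve $X_3$ has genus $3$. It has $16$ supersingular points and $12$ cusps. The cusps of level $8$ are defined over $\Z[1/2,\zeta_8]$, so all $28$ points are rational over $\F_9$. Hence $X_3$ attains the Hasse--Weil bound, and Frobenius acts on its Jacobian as $-3$. It follows that $\Cl(X_3/\F_9)\cong(\Z/4\Z)^6$, whose $2$-rank $2g_3$ is as large as Weil's bound permits. Nevertheless, the tower has $2$-torsion limit $0$, whereas the previous bound was $J_2(9,2)\le2/\log_29\approx0.631$.
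\end{example}

\section{Riemann--Roch systems and multiplication\\ in finite fields}\label{sec:app}

A \emph{Riemann--Roch system} \cite{CCX14} is a set of equations $\ell(m_iD+Y_i)=0$ in an unknown divisor $D$. A necessary condition for a solution is $\deg(m_iD+Y_i)\le g-1$ for all $i$. On our tower this condition is nearly sufficient when each $|m_i|$ is a power of $2$. The counting argument is that of \cite{CCX11,CCX14}.

\begin{proposition}\label{prop:RR}
Let $q=p^2$, and fix integers $m_1,\dots,m_u$ of the form $\pm2^j$ with $j\ge0$. There is a constant $c>0$ with the following property. Let $n\ge3$, let $Y_1,\dots,Y_u$ be divisors on $X_n/\F_q$, and let $s$ be an integer such that
$$m_is+\deg Y_i\le g_n-c\,g_n^{2/3}\qquad(1\le i\le u).$$
Then some divisor $D$ of degree $s$ satisfies $\ell(m_iD+Y_i)=0$ for all $i$.
\end{proposition}
\begin{IEEEproof}
There are $h$ divisor classes of degree $s$. Put $r_i=m_is+\deg Y_i$. If $r_i<0$, the $i$-th equation holds for all of them. Otherwise, a class violates it only if $m_iD+Y_i$ is equivalent to an effective divisor. The number of such classes is at most $A_{r_i}\cdot\#\Cl(X_n/\F_q)[m_i]$. By Lemma \ref{lem:effective} and Theorem \ref{thm:main}, this is at most
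$$h\,q^{(1-cg_n^{2/3})/2}\,|m_i|^{Cg_n^{2/3}}.$$
If $c$ is large enough, this is less than $h/u$ for every $i$ and $n$. Hence some class satisfies all the equations.
\end{IEEEproof}

Let $\mu_q^{\sym}(k)$ be the least $N$ for which there are $\F_q$-linear forms $\lambda_1,\dots,\lambda_N$ on $\F_{q^k}$ and elements $w_1,\dots,w_N\in\F_{q^k}$ with
$$xy=\sum_{i=1}^N\lambda_i(x)\lambda_i(y)w_i\qquad\text{for all }x,y\in\F_{q^k}.$$
Put $m_q^{\sym}=\liminf_{k\to\infty}\mu_q^{\sym}(k)/k$. For a square $q\ge9$, the bound stated in \cite{STV} is
\begin{equation}\label{eq:STV}
m_q^{\sym}\le2\left(1+\frac{1}{\sqrt q-2}\right).
\end{equation}
It is proved in \cite{Ran12} for squares $q\ge49$. For $q=9$ it follows from the case $q=81$, since $m_9^{\sym}\le\frac32m_{81}^{\sym}$. The remaining odd square is $q=25$, where the method of \cite{CCX14} with Weil's estimate gives about $2.78$. The following theorem closes this case.

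\begin{theorem}\label{thm:mult}
The bound (\ref{eq:STV}) holds for $q=p^2$ for every odd prime $p$. In particular,
$$m_{25}^{\sym}\le\frac83,$$
and, together with \cite{Ran12}, the bound (\ref{eq:STV}) holds for every odd square $q\ge9$.
\end{theorem}
\begin{IEEEproof}
We apply the interpolation method of Chudnovsky and Chudnovsky \cite{CC} to $X_n$ for large $n$. Write $g=g_n$, and let $P_1,\dots,P_N$ be the $N=(p-1)2^{3n-6}$ supersingular points. Let $c$ be the constant of Proposition \ref{prop:RR} for $(m_1,m_2)=(-1,2)$, and put
$$t=\lceil cg^{2/3}\rceil,\qquad k=\left\lfloor\frac{N-g}{2}\right\rfloor-2t,\qquad s=k+g+t-2.$$
Then $k/g\to(p-2)/2>0$. For large $n$ we thus have $2g+1\le q^{(k-1)/2}(\sqrt q-1)$, so $X_n$ has a place $Q$ of degree $k$ \cite[Corollary 5.2.10]{Stichtenoth}.

Let $K$ be a canonical divisor and $P=P_1+\dots+P_N$. Every divisor $D$ of degree $s$ satisfies
$$\deg(K+Q-D)=g-t,\qquad\deg(2D-P)\le g-t.$$
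By Proposition \ref{prop:RR}, we can choose $D$ with
$$\ell(K+Q-D)=0,\qquad\ell(2D-P)=0.$$
Replacing $D$ by an equivalent divisor, we may assume that its support avoids $Q$ and all $P_i$.

The first equation says that $D-Q$ is nonspecial. Hence evaluation at $Q$ maps $\mathcal{L}(D)$ onto $\F_{q^k}$, and it has a linear section $\sigma$. The second equation says that evaluation at $P_1,\dots,P_N$ is injective on $\mathcal{L}(2D)$. So there are $w_i\in\F_{q^k}$ with $\psi(Q)=\sum_i\psi(P_i)w_i$ for all $\psi\in\mathcal{L}(2D)$. Take $\psi=\sigma(x)\sigma(y)$ and $\lambda_i(x)=\sigma(x)(P_i)$. This shows that $\mu_q^{\sym}(k)\le N$. Finally,
$$\lim_{n\to\infty}\frac Nk=\frac{2(p-1)}{p-2}=2\left(1+\frac1{p-2}\right),$$
which proves (\ref{eq:STV}).
\end{IEEEproof}

\section{Summary and Concluding Remarks}\label{sec:end}

We have shown that the Drinfeld--Vl\u{a}du\c{t} bound over $\F_{p^2}$, for any odd prime $p$, is attained by a tower whose class groups have $2$-rank $O(g^{2/3})$. This determines the $2$-power torsion limits of these fields. In particular, the term $J_2$ in the asymptotic bounds of \cite{CCX11,CCX14} can be taken to be zero when $q=p^2$.

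The argument depends on the fact that the symbols in Lemma \ref{lem:free} form a module of rank one over a group with torsion free pro-$2$ closure. For a general prime $r$, or for Shimura curves over totally real fields, the Hecke operator becomes a square matrix over a completed group algebra. One would then have to prove that this matrix has full rank, and not merely that it is nonzero. It remains open whether $J_r(q,\sqrt q-1)=0$ for every square $q$ and every prime $r\nmid q$.

\end{document}
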